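\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-m}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{concl}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\tlf}{\trianglelefteq}
\newcommand{\de}{\mathcal{D}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\LR}{L(\mathbb{R})}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tfeq}{T_{\operatorname{feq}}}

\title{Incomparable non-simple theories in Keisler's order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

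\begin{abstract}
We prove it consistent, relative to infinitely many Woodin cardinals, that Keisler's order has continuum many pairwise incomparable classes of non-simple theories. The theories are built over generic Steiner systems. A structural Ramsey argument tells them apart at the finite level, and a variation of $\mathbb{P}_{\max}$ turns this into regular ultrafilters on $\omega_1$ which saturate all of the basic theories except a prescribed one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

A regular ultrafilter $\de$ on $\lambda$ \emph{saturates} a complete countable theory $T$ if the $\de$-ultrapowers of models of $T$ are $\lambda^+$-saturated. Keisler \cite{Ke} showed that the choice of model is irrelevant, and set $T_1\tlf T_2$ when every regular ultrafilter saturating $T_2$ saturates $T_1$.

Among the simple theories this order is known to be complicated. Malliaris and Shelah found infinitely many classes \cite{MS3}, and then continuum many incomparable ones, all of rank one \cite{MS4}. The first incomparable pair was found, from a supercompact cardinal, by Ulrich \cite{Ul} and independently by Malliaris and Shelah. Much less is known beyond simplicity. There is a least non-simple class, that of $\tfeq$, and $SOP_2$ implies maximality \cite{MS2}. The converse of the latter holds under instances of GCH for the interpretability order \cite{DS,SU}, but those arguments do not produce ultrafilters. Question 13.4 of \cite{MS4} asks whether the continuum many incomparable classes can be reproduced in ZFC among the non-simple theories. In \cite{MS5}, having shown that flexible ultrafilters erase the differences between their rank one examples, Malliaris and Shelah ask whether incomparability is mostly confined to theories without forking.

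We show that, consistently, it is not so confined.

\begin{thm-m}
There are complete countable theories $T_X$, for $\emptyset\neq X\subseteq\omega$, all with $TP_2$, such that if ZF $+$ AD is consistent, then so is ZFC together with
\[ T_X\tlf T_Y\iff X\subseteq Y. \]
Each failure of $\tlf$ is witnessed by a regular ultrafilter on $\omega_1$.
\end{thm-m}

The hypothesis is equiconsistent with the existence of infinitely many Woodin cardinals. We do not know whether the conclusion is a theorem of ZFC.

The usual way to keep a type omitted in a regular ultrapower is a chain condition on a Boolean algebra. The chain conditions used for simple theories also prevent saturation of $\tfeq$. We use instead a property of filters, called admissibility, which survives each single step of the construction. The difficulty is to preserve it along sequences of length $\omega_1$. For this we use Woodin's $\mathbb{P}_{\max}$ method \cite{W}, with the histories and the $\diamondsuit$-guided iterations of Shelah and Zapletal \cite{SZ}. The main new arguments are Lemmas \ref{l:seal} and \ref{l:long}.

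\tableofcontents

\section{Designs and theories}

Generic Steiner triple systems were studied by Barbina and Casanovas \cite{BC}, and generic incidence structures by Conant and Kruckman \cite{CK}. Our theories are similar, with much larger blocks and an extra sort of block-free sets.

\begin{conv}\label{c:par}
Fix integers $3=r_0<k_0<r_1<k_1<\cdots$ such that $k_m\geq r_m^2$, and $k_m\to(r_m)^{r_n}_2$ whenever $n<m$. In this section $r=r_m$ and $k=k_m$.
\end{conv}

\begin{defn}
An \emph{$m$-design} is a set of points with a family of $k$-element subsets, called blocks, any two of which share fewer than $r$ points. It is \emph{total} if any $r$ points lie in a block. A set of points is \emph{free} if it contains no block.
\end{defn}

\begin{defn}\label{d:T}
The theory $T^0_m$ has sorts $P,Z$, a block relation on $P$, and a membership relation between $P$ and $Z$. It says that $P$ is a total $m$-design and each $z\in Z$ is free. The theory $T_m$ adds two schemes.
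\begin{enumerate}
\item[(a)] If $A^+,A^-\subseteq P$ are finite and disjoint and $A^+$ is free, then infinitely many $z$ contain $A^+$ and miss $A^-$.
\item[(b)] Let $A\subseteq P$ and $Z_0\subseteq Z$ be finite, and let $Q$ be a finite set of new symbols. Suppose given an $m$-design on $A\cup Q$ whose blocks meet $A$ in fewer than $r$ points, and an extension of membership to $Q\times Z_0$ under which none of these blocks lies in a member of $Z_0$. Then some injection of $Q$ into $P\setminus A$ realizes these blocks and this membership relation.
\end{enumerate}
Let $T_X$ be the disjoint sum of the $T_m$ for $m\in X$. A regular ultrafilter saturates $T_X$ if and only if it saturates every summand.
\end{defn}

\begin{claim}\label{c:basic}
Every $m$-design is an induced subdesign of a model of $T_m$. The theory $T_m$ is complete and has $TP_2$. A model $N$ is $\aleph_2$-saturated if and only if:
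\begin{enumerate}
\item[$(*)$] whenever $A\subseteq N$ and $A'\supseteq A$ are models of $T^0_m$ of size $\leq\aleph_1$, and $A'\setminus A$ consists either of points or of one element of $Z$, then $A'$ embeds in $N$ over $A$.
\end{enumerate}
\end{claim}

\begin{proof}
Starting from a design, repeatedly add witnesses to (a) and (b), and complete uncovered $r$-sets to blocks using new points which belong to no $z$. The union is a model of $T_m$.

In the situation of $(*)$, a block of $A'$ not contained in $A$ meets $A$ in fewer than $r$ points. So if $N$ is $\aleph_2$-saturated, (a) and (b) give an injection $A'\to N$ over $A$ preserving blocks, membership and non-membership. It reflects blocks because $A'$ is total. Between two models satisfying $(*)$, the isomorphisms of substructures like $A$, including the empty one, form a back-and-forth system. Hence $T_m$ is complete and these maps are elementary. It follows that $(*)$ implies $\aleph_2$-saturation.

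Fix $r-2$ points $\bar d$. Let $\varphi(x,x';a,b)$ say that for some $y$, the points $x,x',y,a,b,\bar d$ are distinct and each of $\{\bar d,a,x,y\}$, $\{\bar d,b,x',y\}$ lies in a block. Given $x,x',a$, at most $k^2$ points $b$ satisfy this. Choose distinct points $a_i,b_{ij}$ outside $\bar d$. Each row $\{\varphi(x,x';a_i,b_{ij}):j<\omega\}$ is $(k^2+1)$-inconsistent, and each path is consistent by (b).
\end{proof}

\begin{defn}
An ultrafilter $\de$ on $\omega_1$ is \emph{$m$-covering} if for every $m$-design $P$ and all distinct $a_i\in P^{\omega_1}/\de$ $(i<\omega_1)$ forming a free set, there are $X_i\in\de$ such that for each $t$, the points $a_i(t)$ with $t\in X_i$ are distinct and form a free set.
\end{defn}

For countable families the conclusion holds for any ultrafilter. Since $P$ may have no blocks, an $m$-covering ultrafilter makes any $\aleph_1$ distinct elements of an ultrapower pointwise distinct in this sense.

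\begin{claim}\label{c:cover}
A regular $m$-covering ultrafilter on $\omega_1$ saturates $T_m$.
\end{claim}

\begin{proof}
We check $(*)$ for the ultrapower. Choose $X_a\in\de$, for $a\in A$, making the elements of $A$ pointwise distinct. By regularity we may assume that each index lies in finitely many of them. If $A'=A\cup\{z\}$, shrink these sets so that the members of $z$ are also pointwise free, and apply (a) at each index.

Suppose now that $A'$ adds only points. Write its points as a continuous increasing union of countable total designs $P_\beta$, with $P_0=\emptyset$, and order each $P_{\beta+1}\setminus P_\beta$ in type $\leq\omega$. Given a new block $L$, take the least $\beta$ with $L\subseteq P_{\beta+1}$. As $k\geq3r$, at least $r$ points of $L$ lie outside $A\cup P_\beta$. Call the last of them the \emph{pivot} of $L$. Any $r$ points determine their block, so each point is the pivot of only finitely many blocks.

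Assign sets $Y_\sigma\in\de$ to the elements of $A'$, the new blocks, and the pairs $(x,z)$ with $x$ a new point, so that each index lies in finitely many of them. Require $Y_a\subseteq X_a$ for $a\in A$, $Y_L\subseteq\bigcap_{x\in L}Y_x$, and $Y_{(x,z)}\subseteq Y_x\cap Y_z$. Require also that $a(t)\notin z(t)$ for $t\in Y_{(x,z)}$, whenever $x$ is the pivot of $L$, $a\in L\cap A$, and $a\notin z$.

At an index $t$, consider the elements and blocks whose sets contain $t$. Put a new point $x$ into $z(t)$ just when $x\in z$ and $t\in Y_{(x,z)}$. If all new points of such a block $L$ are put into $z(t)$, then some $a\in L\cap A$ is not in $z$, and the requirement at the pivot gives $a(t)\notin z(t)$. So (b) applies at every index, and \L o\'s's theorem gives the embedding.
\end{proof}

\section{A combinatorial property}

We now describe the finite configurations which will obstruct saturation of $T_n$, and show that the other designs cannot detect them. Fix $n$, and let $r=r_n$, $k=k_n$. The \emph{cone} of a node in a tree consists of the node and its descendants.

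\begin{defn}\label{d:pattern}
A \emph{pattern} is a finite rooted tree $H$ with ordered siblings. Each node carries its own finite list of \emph{points}, nonempty except possibly at the root. On the set of all points there is an $n$-design such that:
\begin{enumerate}
\item[(P1)] for each block there are $k$ siblings, called its \emph{base}, whose cones contain one point of the block each;
\item[(P2)] there are no $k+1$ siblings every $r$ of which lie in a base.
\end{enumerate}
Nodes and points are ordered depth first. A pattern, or a cone, is \emph{uniform} if its leaves are on one level and the number of points at a node depends only on its level. These numbers are its \emph{shape}. The \emph{position} of a point is its place in the list of points along any branch through it.
\end{defn}

\begin{lemma}\label{l:ramsey}
Let $m\neq n$ and let $H$ be uniform. There is a uniform $H'$ of the same shape with the following property. Suppose $\phi$ maps the points of $H'$ into an $m$-design, and is injective with free image on each branch. Then in some copy of $H$ in $H'$, $\phi$ is injective with free image on every set of points with distinct positions.
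\end{lemma}

\begin{proof}
We use the theorem of Evans, Hubi\v cka and Ne\v set\v ril \cite[Theorem 1.3]{EHN}: the arbitrarily ordered members of a free amalgamation class of finite structures, with relations and set-valued functions, form a Ramsey class.

View a pattern of the given shape as a structure on its non-root nodes. It has level predicates, the parent function, and relations recording the blocks. It has set-valued functions sending $r$ nodes, with specified points, to the nodes of the block through those points, if there is one. Add an $r$-uniform hypergraph $S$ on siblings, containing the $r$-subsets of bases and having no clique of size $k+1$; this is possible by (P2). If branches are allowed to stop early, these structures form a free amalgamation class. Call a union of branches \emph{closed} if it is a substructure. As $r\geq3$, a union of at most two branches is closed, and its type depends only on the level where they split.

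Let $H^+$ consist of the following, placed side by side and ordered depth first: $H$ itself; for each non-top level, three branches splitting pairwise at that level; and for each closed $D\subseteq H$, the free amalgam of two copies of $H$ over $D$. Color pairs of branches by the equalities among their $\phi$-values. Color copies of $H$ by recording which tuples of points $\phi$ sends onto blocks. The Ramsey property gives a structure in which, for any $\phi$, some copy of $H^+$ is homogeneous for these colorings. Prolong its short branches and keep its order on siblings to get $H'$. We work in a homogeneous copy of $H^+$, and write $\phi(\eta,i)$ for the value at position $i$ on the branch $\eta$.

Suppose $\phi(\eta,i)=\phi(\eta',j)$ with $\eta<\eta'$. Take $\eta_1<\eta_2<\eta_3$ splitting pairwise at the same level as $\eta,\eta'$. Then
\[ \phi(\eta_2,j)=\phi(\eta_1,i)=\phi(\eta_3,j)=\phi(\eta_2,i), \]
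so $i=j$. This proves injectivity.

Suppose a set $L$ of points of $H$, with distinct positions, is sent onto a block.
\begin{quote}
$(\star)$ If a closed $D\subseteq H$ contains $r_m$ points of $L$, then each point of $L$ has the same $\phi$-value as some point of $D$ in the same position.
\end{quote}
Indeed, in the amalgam over $D$ both copies of $L$ are sent onto blocks. These blocks share $r_m$ points, so they are equal, and by the previous paragraph corresponding points have equal values. Let $x\in L\setminus D$ have position $i$, and let its branch leave $D$ at level $h$. This branch and its duplicate split at level $h$. By homogeneity, any two branches splitting at level $h$ agree at position $i$. Some branch of $D$ splits from the branch of $x$ at level $h$, and $(\star)$ follows.

Choose a branch through each point of $L$. Call $r$ of these points \emph{linked} if their branches pass through $r$ siblings forming an edge of $S$. There are $r_m$ points of $L$ no $r$ of which are linked. This is trivial if $m<n$. If $m>n$, the alternative given by \ref{c:par} is a set of $r_m>k$ points all of whose $r$-subsets are linked. Since $r\geq3$, their branches would all split at one node, giving a forbidden clique.

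The union $D$ of the branches of these $r_m$ points is closed, as it contains no $r$ points of a block. By $(\star)$ we may assume $L\subseteq D$. As $k_m\geq r_m^2$, one branch now contains $r_m$ points of $L$. A second use of $(\star)$ moves $L$ into that branch, whose image is free. This is a contradiction.
\end{proof}

\section{Admissibility}

In this section we work in ZFC, keep $n$ fixed, and fix a normal ideal $I$ on $\omega_1$. A set is \emph{large} if its complement is in $I$.

\begin{conv}
Let $\ba$ be the completion of the poset of finite partial functions from $\omega_2$ to $\omega_1$. It has the $\aleph_2$-c.c., so we may represent its elements by sets of at most $\aleph_1$ conditions. The order, the Boolean operations and joins of given families are then absolute between transitive models with the same $\omega_1$. Using a fixed coding, read coordinate $0$ as an $n$-design on $\omega_1$ with finitely many blocks. For $L\in[\omega_1]^{k_n}$, let $t_L\in\ba$ be the value of ``$L$ is a block.''
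\end{conv}

\begin{disc}
We want an ultrafilter on $\ba$ containing all $\neg t_L$, such that for any of its members $c_i$ $(i<\omega_1)$, some $t_L\wedge\bigwedge_{i\in L}c_i$ is nonzero. To preserve this we must ask the same for all patterns. We must also keep certain promises made at limit stages. These are the guards below. They play no active role in this section, and on a first reading one may suppose that there are none.
\end{disc}

\begin{defn}
A \emph{guard} is a function $g(v,\Gamma)\in\ba$, where $v$ ranges over finite subsets of $\omega_1$ and $\Gamma$ over finite sets of nonempty finite subsets of $\omega_1$. A \emph{kit} $K=(F,\mg)$ consists of at most $\aleph_1$ elements of $\ba$ and at most $\aleph_1$ guards.

An \emph{array} over $K$ is a rooted tree whose leaves lie on one finite level, its \emph{height}. Each node $s$ carries:
\begin{itemize}
\item a finite set $w(s)\subseteq\omega_1$ of points, nonempty off the root, lying above the points of its ancestors, and of size depending only on the level;
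\item a \emph{label}, which is a finite meet of members of $F$;
\item a finite list of guards from $\mg$, with repetitions allowed.
\end{itemize}
We require that for every $\beta<\omega_1$ and every countable set of guards, each non-leaf has a child whose points are above $\beta$ and whose guards are outside that set.
\end{defn}

\begin{defn}\label{d:place}
Let $H$ be a uniform pattern of the same shape as a given array. A \emph{placement} of $H$ consists of two things. The first is a map of $H$ into the array, preserving levels and parents, such that the induced map of points into $\omega_1$ is strictly increasing. We identify nodes and points with their images. The \emph{span} of a set of ordinals, or of a cone, is its convex hull.

A \emph{task} is a triple $(\nu,g,v)$, where $\nu$ is a node of $H$, $g$ is an entry in its list, and $v$ is a set of points at nodes comparable with $\nu$. The second part of a placement assigns to each task a finite set $\Gamma$ of nonempty finite sets of countable ordinals, its \emph{marks}, such that:
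\begin{enumerate}
\item[(M1)] the marks of all tasks have pairwise disjoint spans;
\item[(M2)] a mark of a task at $\nu$ lies above the cone of $\nu$, and its span misses the span of every cone lying wholly after that of $\nu$.
\end{enumerate}
The \emph{value} of the placement is the meet of the labels of its nodes, the elements $t_L$ for the blocks $L$ of $H$, and the elements $g(v,\Gamma)$ for the tasks. It is a \emph{$C$-placement} if all marks are subsets of $C$.

The kit $K$ is \emph{admissible} if for every array over $K$, every uniform pattern of its shape, and every large $C$, some $C$-placement has nonzero value.
\end{defn}

We often discard cones, points, blocks, factors of labels or entries of lists from a placement, together with the marks of the tasks which disappear. This preserves (M1) and (M2), and can only increase the value.

\begin{obs}[Thinning]\label{o:thin}
By passing to a subarray we may arrange each of the following.
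\begin{enumerate}
\item Different nodes share no points and no guards.
\item A given coloring of the leaves by countably many colors is constant.
\item Given finite $u(\eta)\subseteq\omega_1$ for the leaves $\eta$, the sets $w(s)$ can be enlarged so that $u(\eta)$ is covered by the branch of $\eta$, with the old points in fixed positions.
\end{enumerate}
\end{obs}

\begin{proof}
For (1) choose nodes recursively in $\omega_1$ steps. For (2) work down from the leaves. For (3), assume (1), add to $u(\eta)$ the points of its branch, and apply the $\Delta$-system lemma at each node, again working down. This assigns a kernel to each node. Its new set of points is its kernel minus that of its parent. Thin again to fix the sizes and the order.
\end{proof}

When using (3) we add the corresponding points to the pattern, in no block. If the sets $u(\eta)$ are unions of pairwise disjoint sets attached to the nodes, the proof lets us put each of these sets at its own node.

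Let $H$ be a pattern whose level one cones are uniform, possibly of different shapes. A \emph{mixed array} for $H$ consists of a root, with points, label and guards, and an array of the right shape for each of these cones. The roots of those arrays are ignored. Placements are defined as before, each cone going into its own array.

\begin{defn}[Bundles]\label{d:bundle}
Suppose given a root and a finite forest of \emph{slots}, each tree of which is assigned an array of the same height. Their \emph{bundle} is the following array. A node at level $j$ chooses a level $j$ node for each slot at level $j$. The node chosen for a slot is a child of the one previously chosen for the parent slot, and the sets of points increase in a fixed order of the slots. We take the union of the points, the meet of the labels and the concatenation of the lists.

Given a mixed array for $H$, use the non-root nodes of $H$ as slots. Let $H^\sharp$ be the tree of $H$, with short branches prolonged, given the shape of this bundle. Identify the points of a node $\nu$ of $H$ with the points in slot $\nu$ of the node $\nu$ of $H^\sharp$, and copy the blocks accordingly.
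\end{defn}

Thus $H^\sharp$ is a uniform pattern in which the points of $H$ have distinct positions. Each $C$-placement of $H^\sharp$ induces a $C$-placement of $H$ with at least the same value. So \emph{the conclusion of admissibility holds for mixed arrays too}.

\begin{claim}\label{c:steps}
The kit $(\{\neg t_L:L\in[\omega_1]^{k_n}\},\emptyset)$ is admissible. If $(F,\mg)$ is admissible and $a\in\ba$, then one of $(F\cup\{a\},\mg)$, $(F\cup\{\neg a\},\mg)$ is admissible.
\end{claim}

\begin{proof}
For the first statement, use \ref{o:thin}(3) to cover by each branch all ordinals mentioned in its labels. Take any placement. No block of $H$ lies in a branch, so the condition saying that coordinate $0$ has exactly the blocks of $H$ is below the value.

If the second statement fails, take a counterexample for each side. Delete $a$ and $\neg a$ from the labels, merge the two roots, put the patterns side by side, and intersect the large sets. The resulting mixed array has a placement with nonzero value. This value meets $a$ or $\neg a$, contradicting the corresponding counterexample.
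\end{proof}

An \emph{$m$-problem} is a family of elements $e_{ij},l_\sigma\in\ba$, for $i<j<\omega_1$ and $\sigma\in[\omega_1]^{k_m}$, with the following property. Any nonzero element deciding all of those with indices in a finite set $u$ describes the equalities and the blocks of some map from $u$ into an $m$-design. Write $b_u$ for the meet of all $\neg e_{ij}$ and $\neg l_\sigma$ with indices in $u$. A \emph{solution} is a sequence $\langle x_i:i<\omega_1\rangle$ with $\bigwedge_{i\in u}x_i\leq b_u$ for all finite $u$.

\begin{claim}\label{c:solve}
Let $m\neq n$ and let $(F,\mg)$ be admissible. Suppose the elements $b_u$ of an $m$-problem lie in the filter generated by $F$. Then it has a solution such that $(F\cup\{x_i:i<\omega_1\},\mg)$ is admissible.
\end{claim}

\begin{proof}
Choose a nonzero coordinate involved neither in the kit nor in the problem. Read it as a finite subset $\dot u$ of $\omega_1$, and set
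\[ x_i=\bigvee_{u\ni i}\big(\|\dot u=u\|\wedge b_u\big). \]
This is a solution. Consider an array over the enlarged kit, a pattern $H$ and a large $C$. By \ref{o:thin}(3), assume that the indices of the $x_i$ appearing along a branch are among its points. Delete the $x_i$ from the labels, and form the bundle and $H^\sharp$. Strengthen the label of each leaf of the bundle so that it lies below $b_w$, where $w$ is the set of points on its branch.

Apply Lemma \ref{l:ramsey} to $H^\sharp$ to get $H'$, and take a $C$-placement of $H'$ with nonzero value. Refine the value to a nonzero element, not involving $\dot u$, which decides the problem on the points of $H'$. It describes a map $\phi$ as in that lemma. The resulting copy of $H^\sharp$ induces a $C$-placement of $H$, on a set $u$ of points, whose value meets $b_u$. Intersecting with $\|\dot u=u\|$ restores the deleted factors $x_i$.
\end{proof}

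We shall also need arrays which branch on positive sets. A set of increasing $\ell$-tuples from $\omega_1$ is \emph{positive} if the set of first coordinates with positive section is not in $I$; for $\ell=0$ this means nonempty. Otherwise it is \emph{null}. By normality, it is null just when some large set contains none of its tuples. Positivity is absolute between two transitive models with the same $\omega_1$ whose ideals agree on the smaller model.

\begin{defn}
An array is \emph{parametrized} if its nodes are increasing sequences of ordinals, with these properties. A node extends its parent by a nonempty tuple of \emph{parameters}, of length depending on the level. The parameters are among its points, and the first is its least point. The nodes with all coordinates in a given large set again form an array.

For a cone placed in a parametrized array, ``$C$-placement'' will also require its parameters to lie in $C$. Suppose all the arrays of a mixed array are parametrized. A \emph{diagram} specifies the number and sizes of the marks of each task, and the relative order of all parameters and marked ordinals. There are countably many diagrams, and a placement is determined by its diagram and an increasing tuple. Say that \emph{almost all placements vanish} if, for each diagram, the tuples giving a placement with nonzero value form a null set.
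\end{defn}

\begin{obs}\label{o:ae}
Over an admissible kit, it never happens that almost all placements vanish.
\end{obs}

\begin{proof}
One large set $C$ would avoid all these null sets. Restricting the arrays to $C$ would contradict admissibility.
\end{proof}

\section{Iterations}

From now on the ground model satisfies ZF $+$ AD $+$ $V=\LR$, and so also DC. A \emph{pair} $(M,I)$ consists of a countable transitive model of ZFC and a normal precipitous ideal of $M$ on $\omega_1^M$. An \emph{iteration} takes generic ultrapowers at successor steps and direct limits at limit steps. We use the same letter for an iteration and its embedding, and write $j(M)$ for its last model. The pair is \emph{iterable} if all its iterations are well founded.

\begin{fact}[Woodin; see {\cite[Chapters 3 and 4]{W}} and \cite{La}]\label{f:W}
\leavevmode
\begin{enumerate}
\item For every $A\subseteq H(\omega_1)$ and $x\in H(\omega_1)$ there is an iterable pair $(N,J)$ such that $N\models\diamondsuit$, $x\in H(\omega_1)^N$, the set $A^N=A\cap H(\omega_1)^N$ is in $N$,
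\[ (H(\omega_1)^N,\in,A^N)\prec(H(\omega_1),\in,A), \]
and $j(A^N)=A^{j(N)}$ for all countable iterations $j$.
\item A c.c.c.\ extension of an iterable pair, with the generated ideal, is iterable.
\item The model of an iterable pair is correct about $\Pi^1_2$ statements, in particular about iterability of pairs which are countable in it.
\end{enumerate}
\end{fact}

Part (1) comes from the proof of \cite[Theorem 4.41]{W}. The models there are obtained by L\'evy collapsing a measurable cardinal to $\omega_1$ and then forcing Martin's axiom. We omit the second forcing, so that $\diamondsuit$ holds.

\begin{defn}
Define a forcing $\mathbb{P}$ by recursion. A condition $p=(M,I,K,h)$ consists of an iterable pair $(M,I)$ and $K,h\in M$ such that:
\begin{enumerate}
\item $K=\langle K^n:n<\omega\rangle$, where in $M$ each $K^n=(F^n,\mg^n)$ is an admissible kit for $n$ and $I$;
\item $h$, the \emph{history}, is a function on a set of conditions which are hereditarily countable in $M$;
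\item for $q\in\dom h$, $j=h(q)$ is an iteration of $(M_q,I_q)$ of length $\omega_1^M$, with $j(I_q)=I\cap j(M_q)$, $j(h_q)\subseteq h$, and $j(K_q)\subseteq K$ componentwise.
\end{enumerate}
Put $p<q$ if $q\in\dom h_p$.
\end{defn}

By \ref{c:steps} there are conditions with empty history. By \ref{f:W}(3), iterable models are correct about which of their hereditarily countable members are conditions.

Let $\langle p_\beta:\beta<\lambda\rangle$ be strictly descending, with $\lambda$ a countable limit ordinal. For fixed $\beta$, the iterations $h_{p_\gamma}(p_\beta)$ extend one another. Let $M_{\beta\lambda}$ be the last model of their union. These models have the same $\omega_1$, and each belongs to the later ones. The images in them of the kits and histories increase with $\beta$, and the images of the ideals agree on the smaller models. We call $\fm_\lambda=\bigcup_{\beta<\lambda}M_{\beta\lambda}$, with the unions of these images, the \emph{limit} of the sequence. It is iterated by normal ultrafilters avoiding its ideal, using all functions in $\fm_\lambda$. All these iterations are well founded, and are elementary on each $M_{\beta\lambda}$. This is the standard lemma behind the $\sigma$-closure of $\mathbb{P}_{\max}$ \cite[Chapter 4]{W}, \cite{La}; it concerns only the underlying pairs.

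A \emph{source} is either a condition or such a limit. We write it as $(\fm,I,K,h)$, and call $M_p$, respectively the $M_{\beta\lambda}$, its \emph{constituents}. A \emph{lower bound} of the source is a condition strictly below the condition or sequence from which it comes.

\begin{defn}
Let $\fm$ be a source, $n,\rho<\omega$, and let $E\subseteq\fm$ be any set of guards, not necessarily from the kits. An \emph{obstruction} for $(n,\rho,E)$ consists of:
\begin{itemize}
\item a uniform pattern $H'$, for $n$, with just one node at level one;
\item a parametrized array of its shape in some constituent, over the $n$th kit of that constituent;
\item a list $v_1,\dots,v_l$ of $\rho$-element sets of non-root points of $H'$,
\end{itemize}
such that for all $g_1,\dots,g_l\in E$, almost all placements vanish once the tasks $(\mathrm{root},g_i,v_i)$ are added.
\end{defn}

By \ref{o:ae}, an obstruction must have $l\geq1$. The next lemma says that either we can make a new promise, or the reason we cannot is already present in the source.

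\begin{lemma}\label{l:seal}
Let $\fm,n,\rho,E$ be as above, $\alpha=\omega_1^{\fm}$, and let $Y\subseteq\alpha$ be positive in $\fm$. There is a lower bound $q$, obtained from an iteration $j\in M_q$ of $\fm$ with $\alpha\in j(Y)$, such that either there is an obstruction for $(n,\rho,E)$, or $\mg^n_q$ contains the guard
\[ g_E(v,\Gamma)=\begin{cases}
\bigvee_{g\in E}j(g)(v,\Gamma)&\text{if $|v|=\rho$ and $v\cap\alpha=\emptyset$,}\\
1&\text{otherwise.}\end{cases} \]
In particular $\mathbb{P}$ is $\sigma$-closed and has no minimal elements.
\end{lemma}

\begin{proof}
\emph{Step 1: a generic iteration.} Take an iterable pair $(N_0,J_0)$ in which the source and $E$ are hereditarily countable. In $N_0$, let $\mathbb{I}$ consist of all $(a,S)$, where $a\subseteq\omega_1^{N_0}$ is finite and $S\in\fm$ is a positive set of increasing $|a|$-tuples, regarded as maps $a\to\alpha$. Put $(b,S')\leq(a,S)$ if $a\subseteq b$ and $S'{\restriction}a\subseteq S$. Any coordinate can be added to $a$. We can always \emph{prune} $S$, so that every proper initial segment of a member has a positive set of one-step continuations. Two conditions with the same pruned $S$, whose supports agree on an initial segment and then lie one above the other, are compatible. As $\fm$ is countable, $\mathbb{I}$ is c.c.c.

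Force below $(\{0\},Y)$, obtaining an iterable pair $(N,J)$. The generic gives coherent ultrafilters on the finite sets of coordinates. Let the $\xi$th model be the ultrapower of $\fm$ by the functions in $\fm$ of finitely many coordinates below $\xi$. Coordinate $\xi$ induces an ultrafilter over this model, whose ultrapower is the next model. We may shrink a pruned $S$ at coordinate $\xi$, separately over each choice of the earlier coordinates. Hence by density this ultrafilter is normal, avoids the ideal, and is generic if $\fm$ is a single model. So we have an iteration $j$ of length $\omega_1^N$. Its critical point $\kappa_\xi$ is represented by coordinate $\xi$, and $\kappa_0=\alpha\in j(Y)$.

By the c.c.c., each large set of $N$ contains a large set $C_0\in N_0$ on which $\kappa_\xi=\xi$. By density, a positive set of $j(\fm)$ contains $\kappa_\xi$ for some $\xi\in C_0$. A null set of $j(\fm)$ misses a tail of the critical points. Thus $j(I)=J\cap j(\fm)$.

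We take $j(h)$ as the new history. If the source is a condition $p$ we add $(p,j)$; note that $p\notin\dom j(h)$, since each real of $j(M_p)$ lies in a generic extension of $M_p$. It remains to show:
\begin{quote}
if $j(K^n)$ with $g_E$ added is not admissible in $N$, there is an obstruction.
\end{quote}
The same proof without $g_E$ would give an obstruction with $l=0$. So it also shows that $j(K^{n'})$ is admissible for every $n'$.

\emph{Step 2: pulling a counterexample back.} Fix in $N$ an array, a pattern $H$ of height $d$, and $C_0$ as above, such that all $C_0$-placements vanish. By \ref{o:thin}, assume that $g_E$ occurs only at the root, and that all labels and other guards come from the image of one constituent's kit. Enumerate the guards of that kit in that constituent. Thinning again, assume that each node has among its points the indices of its guards, other than $g_E$, in the image of this enumeration.

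In $N_0$, choose conditions $p_\eta$ and names for nodes $\dot s_\eta$, for $\eta\in\omega_1^{\leq d}$, as follows. The condition $p_\emptyset$ forces all of the above, has $0$ in its support, and decides the root points below $\alpha$. The condition $p_{\eta^\frown\beta}\leq p_\eta$ has $\beta$ in its support, and forces that $\dot s_{\eta^\frown\beta}$ is a child of $\dot s_\eta$ with all points $\geq\kappa_\beta$. Each $p_\eta$ specifies the length of the list of $\dot s_\eta$, the occurrences of $g_E$, and functions in $\fm$ representing its other data.

Apply the $\Delta$-system argument of \ref{o:thin}(3) to the supports of the leaf conditions. On an uncountably branching subtree, the support at a leaf $\eta$ is then an increasing union of nonempty pieces $a_{\eta\restriction i}$ $(i\leq d)$. Pieces at different nodes are disjoint, and $\beta\in a_{\eta^\frown\beta}$. As $\fm$ is countable, we may assume that the sizes of the pieces, the places of these $\beta$, the representing functions and the set $S$ are the same for all leaves. Shrink $S$ so that the facts forced about the data of a branch hold pointwise, so that the order relations between points and coordinates are fixed, and so that the coordinates in each piece exceed the points of all earlier nodes. Then prune $S$.

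Now define an array of height $d+1$ in $\fm$. Its root has the old root points below $\alpha$, the old root guards with indices below $\alpha$, and label $1$. Its nodes at level $i+1$ are the restrictions of members of $S$ to the first $i+1$ pieces. They carry the values of the functions representing the remaining data of the old level $i$, omitting $g_E$, with the new coordinates added as points. The first new coordinate is the least point of the node, and is at most the index of each of its guards. So this is a parametrized array in any sufficiently late constituent.

Let $H'$ be $H$ with a new root inserted and the points adjusted accordingly. Let $v_1,\dots,v_l$ list the sets $v$ in the old tasks $(\mathrm{root},g_E,v)$ with $|v|=\rho$ and no point below $\alpha$, with multiplicity.

Suppose that for some $g_1,\dots,g_l\in E$ and some diagram, the set $S'$ of tuples giving a placement with nonzero value is positive. Following the order of the diagram, choose a copy of the tree $H$ in our tree of conditions, and members of $C_0$ for the marked ordinals. Let $b$ consist of the pieces at the chosen nodes and these members of $C_0$. Then $(b,S')$ extends all the $p_\eta$ involved. Since $j(g_i)\leq g_E$, it forces that the original array has a $C_0$-placement of $H$ with nonzero value. This contradiction shows that we have an obstruction.
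\end{proof}

\section{Sequences of length $\omega_1$}

\begin{disc}
Along a sequence of length $\omega_1$, the labels of an array may appear cofinally often, so no one condition knows that the array is harmless. We try to promise in advance that the last cone of a pattern can be completed using copies of the earlier cones which have already appeared. If the promise is made, the array is harmless. Otherwise an obstruction lets us replace the last cone by one which a single condition does know about. The price is that the other cones must be duplicated. Patterns are closed under this duplication, and the duplicates of an earlier cone can be bundled into one cone. So the number of unknown cones goes down.
\end{disc}

\begin{lemma}\label{l:long}
Let $(N,J)$ be iterable, with $N\models\diamondsuit$ and $H(\omega_1)^N\prec H(\omega_1)$. In $N$ there is a rule for choosing the limit terms of a strictly descending sequence $\langle p_\beta:\beta<\omega_1^N\rangle$, such that any sequence in $N$ following the rule has a lower bound with pair $(N,J)$.
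\end{lemma}

\begin{proof}
Work in $N$, where Lemma \ref{l:seal} holds by elementarity.

\emph{Step 1: the rule.} The sequence will have limits $\fm_\lambda$ at countable limit ordinals $\lambda$, and a final limit $\fm^*=\bigcup_\beta M^*_\beta$, with ideal $I^*$, kits $K^*$ and history $h^*$. The tails of the iterations give commuting maps between these limits, elementary on constituents. Write $i_\lambda:\fm_\lambda\to\fm^*$. The ranges of the $i_\lambda$ form a continuous chain of countable sets covering $\fm^*$, and $\omega_1^{\fm_\lambda}=\lambda$ on a club.

At stage $\lambda$ we apply Lemma \ref{l:seal} to $\fm_\lambda$ and some $Y_\lambda,n_\lambda,\rho_\lambda,E_\lambda$. Enumerate each $\fm_\lambda$ as it appears. Partition $\omega_1$ into $\aleph_1$ many $J$-positive sets. Assign one of them to each positive set which appears, and at the later stages in that piece let $Y_\lambda$ be its current image. Then each $I^*$-positive set is $J$-positive. Members of $I^*$ are nonstationary, so $I^*=J\cap\fm^*$. Using $\diamondsuit$, arrange that for all $n,\rho$ and every set $E\subseteq\fm^*$ of guards,
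\[ (n_\lambda,\rho_\lambda,E_\lambda)=(n,\rho,i_\lambda^{-1}[E]) \]
for stationarily many $\lambda$. The iteration used at $\lambda$, followed by the final iteration of $M_{p_\lambda}$, is $i_\lambda$.

It remains to show that each kit of $K^*$ is admissible for $J$, since then $(N,J,K^*,h^*)$ is the required lower bound.

\emph{Step 2: a minimal counterexample.} Suppose the $n$th kit is not admissible, and let $d$ be the least height of an array witnessing this. An \emph{$s$-counterexample} consists of a pattern $H$ with level one cones $Q_1,\dots,Q_z$, a mixed array over this kit, and a large set $C$, such that:
\begin{itemize}
\item the arrays for $Q_1,\dots,Q_s$ have height $d$;
\item the arrays for $Q_{s+1},\dots,Q_z$ are parametrized arrays of some $M^*_\beta$, over its $n$th kit;
\item all $C$-placements vanish.
\end{itemize}
There is one with $s=z$. Choose one with $s$ minimal.

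If $s=0$, the whole mixed array lies in some $M^*_\beta$ and is over its kit. By \ref{o:ae} there, for some diagram the nonvanishing placements form a positive set. It is also $J$-positive, so one of them is a $C$-placement. Hence $s\geq1$, and $d\geq1$.

Assume \ref{o:thin}(1) for the first $s$ arrays. Shrink $C$ so that, in the remaining arrays, a member of $C$ above the parameters of a node is above all its points. Let $\rho$ be the number of points of $Q_s$.

\emph{Step 3: the guards to be guessed.} An \emph{opening} $e$ chooses nodes for $Q_1,\dots,Q_{s-1}$, and finitely many marks contained in $C$ for each task at these nodes. Below any countable ordinal there are only countably many openings.

Let $v\in[\omega_1]^\rho$. A \emph{completion of $e$ at $v$} chooses nodes for $Q_{s+1},\dots,Q_z$, and further marks above $v$ for the tasks which are not at nodes of $Q_s$. We require that $e$ lie below $v$, and that all the order conditions of \ref{d:place} hold when the points of $Q_s$ are sent increasingly onto $v$. Its value is defined as for a placement, omitting the labels and tasks at nodes of $Q_s$ and the blocks inside $Q_s$. Its \emph{trace} is the following family of sets:
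\begin{itemize}
\item for each $i>s$, the set of all parameters and marked ordinals in the span of $Q_i$;
\item each further mark which lies in none of these spans.
\end{itemize}
Let $g_e(v,\Gamma)$ be the join of the values of all completions of $e$ at $v$ with trace $\Gamma$; let it be $0$ if $|v|\neq\rho$. This definition uses only the parametrized arrays and finitely many ordinals, labels and guards. So $g_e\in\fm^*$.

Let $E$ be the set of all $g_e$. For stationarily many $\lambda$, the triple $(n,\rho,E)$ is guessed at $\lambda$, $\omega_1^{\fm_\lambda}=\lambda$, and
\[ i_\lambda[E_\lambda]=\{g_e: e\text{ lies below }\lambda\}. \]
Call such $\lambda$ \emph{correct}.

\emph{Step 4: the guard is never added at a correct stage.} Suppose it was added at a correct $\lambda$. Its final image $g$ satisfies
\[ g(v,\Gamma)=\bigvee\{g_e(v,\Gamma):e\text{ lies below }\lambda\} \]
for $\rho$-sets $v$ above $\lambda$. Fix a level one node above $\lambda$ in the array for $Q_s$. Regard its cone as an array of height $d-1$, adding to its root the old root points and the guard $g$. By minimality of $d$, $Q_s$ has a $C$-placement in this array with nonzero value.

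Let $v$ be the set of points of $Q_s$, and $\Gamma$ the set of marks of the added task $(\mathrm{root},g,v)$. The value of the placement meets the value of some completion at $v$, with trace $\Gamma$, of some opening below $\lambda$. Combine these, discarding the tasks of the added guard. All parameters and marks are in $C$. The marks of tasks at nodes of $Q_s$ lie above the opening and, by (M1), miss the spans of the members of $\Gamma$. By the choice of $C$ they therefore miss the spans of $Q_{s+1},\dots,Q_z$, as well as those of the marks of the completion. We have a $C$-placement of $H$ with nonzero value, a contradiction.

\emph{Step 5: one obstruction for all openings.} Thus there is an obstruction in $\fm_\lambda$ at each correct $\lambda$. By Fodor's lemma, its image in $\fm^*$ is constant on a stationary set. Let this image have pattern $H'$, with level one cone $Q'$, and list $v_1,\dots,v_l$.

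Any openings $e_1,\dots,e_l$ lie below some $\lambda$ in this stationary set. By elementarity, almost all placements of $H'$ vanish when the tasks $(\mathrm{root},g_{e_i},v_i)$ are added. Taking a diagonal intersection, we find a large $C'\subseteq C$ such that:
\begin{quote}
$(\dagger)$ every $C'$-placement of $H'$ with these added tasks vanishes, provided that $e_1,\dots,e_l$ lie below $Q'$.
\end{quote}

\emph{Step 6: an $(s-1)$-counterexample.} For $a<s$, bundle $l$ copies of the array for $Q_a$, using $l$ disjoint chains as slots. This array has height $d$. Let $Q^\circ_a$ be the cone of its shape obtained from $l$ copies of $Q_a$ by identifying their bottom nodes. The points of the $i$th copy are those in the $i$th slots of its nodes.

Let $H^\circ$ have the following level one cones, in this order:
\[ Q^\circ_1,\dots,Q^\circ_{s-1};\qquad Q';\qquad
\text{a copy of }Q_{s+1},\dots,Q_z\text{ for each }i=1,\dots,l. \]
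Use the bundles, the array of the obstruction, and the old parametrized arrays, respectively. At the root merge the roots for $H$ and $H'$, repeating the guards of the former $l$ times.

For each $i$ we now have a copy of the points of $H$, in which those of $Q_s$ are identified increasingly with $v_i$. The blocks of $H^\circ$ are the blocks of $H'$ and, for each $i$, the $i$th copies of the blocks of $H$ not contained in $Q_s$.

We check that $H^\circ$ is a pattern. By (P1), a block of $H$ not contained in $Q_s$ has at most one point there. So blocks from different copies share at most one point, as do a copied block and a block of $H'$. Thus we have an $n$-design, and (P1) is inherited. Above level one, each set of siblings splits into parts coming from $H'$ or from single copies, and no base meets two parts. So (P2) holds there. At level one, send each cone to the cone of $H$ it came from, and $Q'$ to $Q_s$. This maps each base bijectively onto a base. It would therefore be injective on a set violating (P2), and the image would violate (P2) in $H$.

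Consider any $C'$-placement of $H^\circ$. By (M2), each mark of a task in $Q^\circ_1,\dots,Q^\circ_{s-1}$ lies either below or above the span of $Q'$. For each $i$, the $i$th copies of $Q_1,\dots,Q_{s-1}$, with those of their marks which lie below $Q'$, form an opening $e_i$ below $Q'$. Their other marks, the $i$th copies of the later cones, and the tasks of the $i$th copy of the root list give a completion of $e_i$ at $v_i$. Let $\Gamma_i$ be its trace.

The members of the $\Gamma_i$ are subsets of $C'$ lying above $Q'$. By (M2), a mark meeting the span of a level one cone belongs to a task in that cone, and lies inside that span. Together with (M1), this shows that the members of all the $\Gamma_i$ and the marks of the tasks of $H'$ have pairwise disjoint spans. So we may use $\Gamma_i$ as the marks of the added task $(\mathrm{root},g_{e_i},v_i)$, obtaining a placement as in $(\dagger)$.

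The value of our placement of $H^\circ$ is below the value of the $i$th completion, hence below $g_{e_i}(v_i,\Gamma_i)$, for each $i$. It is also below the value of its restriction to $H'$. By $(\dagger)$ it is $0$. We have an $(s-1)$-counterexample, contradicting the minimality of $s$.
\end{proof}

\section{A separation via determinacy}

Let $G\subseteq\mathbb{P}$ be generic over $\LR$. For $p\in G$, let $j_p$ be the union of the iterations $h_q(p)$, for $q<p$ in $G$. By density it has length $\omega_1$. If $q<p$ are in $G$, then $j_p(M_p)\subseteq j_q(M_q)$ and $j_p(K_p)\subseteq j_q(K_q)$. Each element of $j_p(M_p)$ is in the range of $j_q$ for some $q\in G$. With Lemma \ref{l:long} in hand, the next claim follows Woodin's analysis of $\mathbb{P}_{\max}$.

\begin{claim}\label{c:model}
There is a forcing extension $W$ of $\LR[G]$, satisfying ZFC and with the same $\omega_1$, in which:
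\begin{enumerate}
\item each member of $H(\omega_2)$ belongs to $j_q(M_q)$ for some $q\in G$;
\item for each $n$, any $\aleph_1$ members of $\bigcup_{p\in G}j_p(F^n_p)$ belong to a single $j_q(F^n_q)$ with $q\in G$.
\end{enumerate}
\end{claim}

\begin{proof}
By $\sigma$-closure and DC, $\mathbb{P}$ adds no countable sequences of reals. Suppose $p_0$ forces that $\dot R$ assigns a nonempty set of reals to each such sequence. Let $A$ consist of the triples $(p,\bar x,x)$ such that $p\Vdash x\in\dot R(\bar x)$ and, if $x$ codes a condition, $p$ is either strictly below it or incompatible with it. Take $(N,J)$ as in \ref{f:W}(1) for $A$ and $p_0$. In $N$, follow the rule of Lemma \ref{l:long}, using elementarity at successor steps to get $(p_{\beta+1},\bar x{\restriction}\beta,x_\beta)\in A$. Let $q$ be the resulting lower bound. By density we may suppose $q\in G$.

If $q'<q$ is in $G$, then $h_{q'}(q)$ stretches these sequences. The stretched triples are still in $A$. The stretched conditions are in $\dom h_{q'}$, hence in $G$. So $j_q(\bar x)$ is an $\omega_1$-sequence each of whose terms is allowed by $R$. Moreover, if a term codes some $p\in G$, then $p\in\dom j_q(h_q)$ and $j_q(h_q)(p)=j_p$, so $j_p(K_p)\subseteq j_q(K_q)$.

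Every nonempty set in $\LR[G]$ is a surjective image of $\gamma\times\mathbb{R}$ for some ordinal $\gamma$. Taking the least possible ordinal at each step, we conclude that dependent choice of length $\omega_1$ holds there. Letting $R$ prescribe a given sequence of reals, we get (1) for subsets of $\omega_1$, and so for $H(\omega_2)$ by coding. We get (2) by prescribing codes for $\aleph_1$ members of $G$.

Finally, force with the functions from ordinals below $\omega_2$ into $\mathbb{R}$. By the dependent choice just proved, this adds no $\omega_1$-sequences. It well orders the reals, so the extension satisfies ZFC.
\end{proof}

To pass from $\ba$ to $\mathcal{P}(\omega_1)$ we use the separation of variables method of Malliaris and Shelah, in the following form.

\begin{fact}[{\cite[Theorem 7.1]{MS1}}; excellent filters are good]\label{f:sep}
If $\ba$ is a complete $\lambda^+$-c.c.\ Boolean algebra of size $\leq2^\lambda$, there is a surjective homomorphism $\jj:\mathcal{P}(\lambda)\to\ba$ such that $\de_0=\jj^{-1}(1)$ is regular and good. Goodness means that for any $X_u\in\de_0$, indexed by the nonempty finite $u\subseteq\lambda$, there are $Z_i\in\de_0$ with $\bigcap_{i\in u}Z_i\subseteq X_u$.
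\end{fact}

\begin{theorem}\label{t:uf}
In $W$, for each $n$ there is a regular ultrafilter $\de_n$ on $\omega_1$ which saturates $T_m$ if and only if $m\neq n$.
\end{theorem}

\begin{proof}
Let $U$ be the filter on $\ba$ generated by $\bigcup_{p\in G}j_p(F^n_p)$. It is proper, by admissibility for arrays of height $0$. We may assume that $G$ contains a condition with the initial kits of \ref{c:steps}, so that all $\neg t_L\in U$.

If $q<p$, then enlarging a kit of $q$ admissibly inside $M_q$ gives another condition below $p$. Hence by \ref{c:model}(1), \ref{c:steps} and density, $U$ is an ultrafilter. Now consider an $m$-problem with $m\neq n$ and all $b_u\in U$. By \ref{c:model} it is the $j_p$-image of an $m$-problem in some $M_p$, $p\in G$, whose elements $b_u$ lie in the filter generated by $F^n_p$. By \ref{c:solve} and density, it has a solution in $U$.

As $|\ba|=2^{\aleph_1}$, we can take $\jj$ from \ref{f:sep}. Let $\de_n=\jj^{-1}[U]$, a regular ultrafilter on $\omega_1$.

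\emph{$\de_n$ saturates $T_m$ for $m\neq n$.} Let $a_i$ $(i<\omega_1)$ be distinct and free in an ultrapower of an $m$-design. The $\jj$-images of the sets where equalities and block relations hold among the $a_i(t)$ form an $m$-problem. Here $b_u=\jj(X_u)\in U$, where $X_u$ is the set on which the $a_i(t)$, $i\in u$, are distinct and free. Take a solution $x_i\in U$, and sets $Y_i$ with $\jj(Y_i)=x_i$. The sets $X_u\cup(\omega_1\setminus\bigcap_{i\in u}Y_i)$ are in $\de_0$. Apply goodness to them to get sets $Z_i$. The sets $Y_i\cap Z_i$ witness that $\de_n$ is $m$-covering, and \ref{c:cover} applies.

\emph{$\de_n$ does not saturate $T_n$.} The values $\pi$ of coordinate $0$ give a maximal antichain of size $\aleph_1$ in $\ba$. By goodness it lifts to pairwise disjoint sets $Y_\pi$. Let $M\models T_n$ be $\aleph_2$-saturated. By \ref{c:basic}, choose for each $\pi$ an embedding $f_\pi$ of the design $(\omega_1,\pi)$ into $M$ as an induced subdesign. Put $a_i(t)=f_\pi(i)$ for $t\in Y_\pi$, and $a_i(t)=f_\emptyset(i)$ elsewhere. Then
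\[ \jj(\{t:\{a_i(t):i\in L\}\text{ is a block}\})=t_L. \]
So the $a_i$ are free in $M^{\omega_1}/\de_n$, and $\{a_i\in z:i<\omega_1\}$ is consistent by \ref{d:T}(a).

If $z$ realized this type, the elements $c_i=\jj(\{t:a_i(t)\in z(t)\})$ would be in $U$, with $t_L\wedge\bigwedge_{i\in L}c_i=0$ for every $L$. Shrink each $c_i$ to a finite meet of generators of $U$. By \ref{c:model}, for some $q\in G$ the resulting sequence is in $j_q(M_q)$ and consists of finite meets from $j_q(F^n_q)$. Form the array of height one, without guards, whose $i$th leaf has the single point $i$ and label $c_i$. All placements in it of the pattern with $k_n$ leaves and one block vanish. This contradicts the admissibility of $j_q(K^n_q)$ in $j_q(M_q)$.
\end{proof}

\begin{concl}
In $W$, $T_X\tlf T_Y$ if and only if $X\subseteq Y$. In particular, among the non-simple theories Keisler's order has an antichain of size continuum and a chain ordered like the reals.
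\end{concl}

\begin{proof}
If $X\subseteq Y$, an ultrafilter saturating $T_Y$ saturates each summand of $T_X$. If $n\in X\setminus Y$, then $\de_n$ saturates $T_Y$ and not $T_X$. All these theories have $TP_2$ by \ref{c:basic}. This proves the Main Theorem. For the last sentence, use an almost disjoint family of subsets of $\omega$, and the cuts in an enumeration of the rationals.
\end{proof}

\begin{disc}
In $W$ no $T_m$ is maximal, so these theories are $NSOP_2$ by \cite{MS2}, and therefore $NSOP_1$ by \cite{Mu}. Thus in $W$ the interval between $\tfeq$ and the maximal class contains a copy of $(\mathcal{P}(\omega),\subseteq)$. Each $\de_n$ saturates $\tfeq$, and so is flexible and good for the random graph. By \cite{MS5} it saturates all the hypergraph theories built there. The incomparability found here is therefore of a different kind: it comes from the number of points needed to determine a block, and flexibility does not erase it. We leave open whether the $T_m$ are incomparable in ZFC. Our argument also does not address the question in \cite{MS5} about simple non-low theories.
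\end{disc}

\end{document}
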